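\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Large deviations for two-species annihilation on $\Z^d$
with applications to parking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact logarithmic asymptotics of the minority density in the
reaction $A+B\to\emptyset$ on $\Z^d$. When the majority is immobile, as in
the parking process, we obtain a Donsker--Varadhan law with an explicit
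constant, in every dimension and at every subcritical density. When both
species move at the same rate and $d\ge2$, we identify the constant in the
decay estimates of Bramson and Lebowitz.
\end{abstract}

\section{Introduction}

This paper concerns two kinds of particles on $\Z^d$, called $A$ and $B$,
which annihilate in pairs when they meet. If $B$ is in the majority, then $A$
dies out. We determine the rate at which it does so in two classical settings.

Let $\eta(x)$, $x\in\Z^d$, be independent copies of an integer valued random
variable $\eta$. The site $x$ starts with $\eta(x)^+$ particles of type $A$ and
$\eta(x)^-$ particles of type $B$. We assume throughout that
\begin{equation}\label{hyp}
\E\eta=-\delta<0,\qquad \Pp(\eta>0)>0,\qquad
\Lambda(\theta):=\log\E e^{\theta\eta}<\infty\ \text{ for all }\theta\in\mathbb R .
\end{equation}
Then $\Lambda$ attains its minimum at a point $\theta_*>0$, and we set
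\[
\nu=-\Lambda(\theta_*)\in(0,\infty).
\]
The $A$-particles perform independent simple random walks with jump rate one.
Let $a(t)$ be the expected number of $A$-particles at the origin at time $t$.

\begin{theo}[Immobile majority]\label{T1}
Assume that the $B$-particles do not move. For every $d\ge1$,
\[
\lim_{t\to\infty}\frac{\log a(t)}{t^{d/(d+2)}}=-k(\nu),\qquad
k(\nu)=\nu^{\frac2{d+2}}\Big(1+\frac d2\Big)
\Big(\frac{2\lambda_d}{d}\Big)^{\frac d{d+2}} .
\]
Here $\lambda_d$ is the principal Dirichlet eigenvalue of
$-\frac1{2d}\sum_i\partial_i^2$ in the Euclidean ball of volume one.
The same holds if the $A$-particles move in discrete time.
\end{theo}

In the \emph{parking process} \cite{DGJLS}, each site holds a car ($\eta=1$)
with probability $p$ and a parking spot ($\eta=-1$) otherwise. Then $a(t)/p$ is
the probability that a given car has not parked by time $t$. Theorem \ref{T1}
applies for every $p\in(0,1/2)$, with
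\[
\nu=-\tfrac12\log\big(4p(1-p)\big).
\]
Damron, Lyu and Sivakoff \cite{DLS} bounded this probability above and below by
functions $\exp(-ct^{d/(d+2)})$, with two different constants. Their result
covers small $p$, and all $p<1/2$ when $d=1$. A recent preprint of Bou-Rabee and
Panagiotis \cite{BP} extends such bounds to all $p<1/2$ in every dimension.
(We quote \cite{BP} from memory, and no proof below relies on it.) To our
knowledge, neither the existence of the limit nor its value was known.

The second setting is that of Bramson and Lebowitz \cite{BL}. For $d\ge2$, put
\[
v(t)=t/\log t\quad(d=2),\qquad v(t)=t\quad(d\ge3).
\]
A random walk moving among a Poisson field of density $\delta$ of independent,
indestructible, moving traps survives up to time $t$ with probability
$\exp(-(\varkappa_d(\delta)+o(1))v(t))$. This is proved in \cite{DGRS} and
recalled in Theorem \ref{DGRS} below; see also \cite{BB}.

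\begin{theo}[Mobile majority]\label{T2}
Assume that the $B$-particles also perform independent simple random walks with
jump rate one, and that $d\ge2$. Then
\[
\lim_{t\to\infty}\frac{\log a(t)}{v(t)}=-\varkappa_d(\delta).
\]
In particular, $\log a(t)\sim-\pi\delta\,t/\log t$ on $\Z^2$.
\end{theo}

Bramson and Lebowitz start from independent Poisson fields with densities
$\rho_A<\rho_B$. They prove that $-\log a(t)$ lies between two constant multiples
of $(\rho_B-\rho_A)v(t)$. We know of no earlier proof that the ratio converges.
For these initial data our two theorems involve different parameters:
\[
\nu=(\sqrt{\rho_B}-\sqrt{\rho_A})^2,\qquad \delta=\rho_B-\rho_A .
\]
Thus a mobile majority acts like a Poisson field of traps with the surplus
density $\delta$, whereas an immobile majority acts like a field of strictly
smaller density.

Our plan has a parallel in the work of Saloff-Coste and Zheng \cite{SZ} on wreath
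products, which builds on \cite{PSC}. They condition on the path of the
lamplighter and integrate out the lamps. What remains is the Laplace transform of
a functional of the occupation times, and Donsker--Varadhan theory evaluates it
with the exact constant. We condition on the path of one $A$-particle and let the
$B$-particles play the role of the lamps. Lamps are independent, but the
surviving $B$-particles are not, since they compete for the other $A$-particles.
Our main task is to show that they nevertheless charge a definite price per unit
of range. The price is $\nu$ in Theorem \ref{void} and $\delta$ in
Theorem \ref{sausage}.

\begin{rem}
We do not find the constant for a mobile majority in dimension one. There the
estimates of \cite{BL} show that it is not a function of $\delta$ alone. Nor do
we treat two different positive jump rates.
\end{rem}

\section{Annihilating random walks}

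\subsection{Construction and coupling}

We refer to the two settings as the \emph{immobile} and the \emph{mobile} model.
Each moving particle carries its own trajectory, which consists of a simple
random walk and an independent clock giving the jump times. We write $N_t$ for
the number of jumps up to time $t$. Clocks are Poisson processes of rate one.

In the immobile model we also allow \emph{discrete clocks}. For these, the $n$-th
jump occurs at a uniform time in $(n-1,n)$, independently for all $n$ and all
particles. At integer times this is the discrete time process, with ties broken
uniformly.

A particle that jumps onto a site holding the other type disappears, together
with one particle of that type chosen uniformly. Let $\xi_t(x)$ be the number of
$A$'s minus the number of $B$'s at $x$ at time $t$. A jump of an $A$ from $x$ to
$y$ adds $\one_y-\one_x$ to $\xi$, and a jump of a $B$ subtracts it, whether or
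not an annihilation occurs. The following coupling is standard; see
\cite{BL,CRS}.

\begin{lem}\label{couple}
Let $\xi$ and $\xi'$ be finite systems started from $\eta$ and $\eta+\one_x$.
They can be coupled so that $\xi'_t=\xi_t+\one_{Y_t}$, where $Y$ is a nearest
neighbor path from $x$.
\begin{enumerate}
\item In the immobile model it suffices to give the common $A$-particles the same
trajectories. The path $Y$ jumps at rate at most one. With discrete clocks it
jumps at most once in each interval $(n-1,n)$.
\item In the mobile model $Y$ is a simple random walk with jump rate one.
\end{enumerate}
\end{lem}

\begin{proof}
In the immobile model, $\xi'$ has one extra $A$ or one missing $B$. An extra $A$
remains the only difference until it annihilates a $B$. A missing $B$ remains the
only difference until an $A$ annihilates, in $\xi$, the last $B$ at that site.
This $A$, which has just jumped, is then the extra particle of $\xi'$. The
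discrepancy moves only when the extra $A$ jumps.

In the mobile model, one of the two systems has exactly one more particle than
the other at $Y_t$. Let all remaining particles jump together in the two systems.
When the additional particle jumps, the discrepancy goes with it.
\end{proof}

Fix $t$. The probability that a discrepancy travels a distance $r$ by time $t$
decays faster than exponentially in $r$. So the influence on a given site of the
initial data at distance more than $r$ tends to zero as $r\to\infty$, uniformly
over initial laws with bounded $\E|\eta(x)|$. In particular, the system on $\Z^d$
is the limit of the systems on large discrete tori; see \cite{CRS} for a direct
construction. Estimates at a fixed time may therefore be proved on a torus, and
we do so when convenient. Conservation of $\sum_x\xi_t(x)$ on the torus gives
\begin{equation}\label{cons}
b(t):=\E\,\xi_t(0)^-=a(t)+\delta .
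\end{equation}

\subsection{The tagged particle}

By translation invariance, $a(t)$ is also the expected number of $A$-particles
that start at the origin and are alive at time $t$. For a fixed path $\gamma$,
set
\[
\Pi_\gamma(t)=\Pp\big(\xi_s(\gamma_s)\ge0\text{ for all }s\le t\big),
\qquad \Pi(t)=\E\,\Pi_X(t),
\]
where $X$ is the trajectory of an $A$-particle from the origin, independent of
$\xi$.

\begin{lem}\label{tag}
For every $q>1$ we have $a(t)\le C_q\,\Pi(t)^{1/q}$.
\end{lem}

\begin{proof}
Tag an $A$-particle starting at $0$, with trajectory $X$. Until it dies, the
other particles evolve as a system started from $\eta-\one_0$, which is
independent of $X$. Survival forces this system to be nonnegative along $X$. By
Lemma \ref{couple}, we may replace it by the larger system started from $\eta$.
Hence
\[
a(t)\le\E\big[\eta(0)^+;\ \xi_s(X_s)\ge0\text{ for all }s\le t\big],
\]
and we apply H\"older's inequality.
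\end{proof}

\section{Functionals of the range}

This section recalls the asymptotics of two functionals of a single path. It then
states the estimates which reduce the particle systems to these functionals.

Let $P$ be the one-step transition operator of simple random walk. Put
$\Delta=P-I$ and
\[
\cE(f)=\langle f,-\Delta f\rangle=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2 .
\]
For a finite nonempty set $U\subset\Z^d$, let $\per(U)$ be the number of edges
leaving $U$. Let $\lambda(U)$ be the minimum of $\cE(f)$ over functions supported
in $U$ with $\|f\|_2=1$.

\subsection{The immobile model}

\begin{theo}[Donsker and Varadhan \cite{DV}]\label{DV}
Let $D_n$ be the number of sites visited by $n$ steps of simple random walk. For
every $\nu>0$,
\[
\log\E e^{-\nu D_n}\sim-k(\nu)\,n^{d/(d+2)} .
\]
\end{theo}

Translate $U$ so that a nonnegative minimizer for $\lambda(U)$ is largest at the
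origin. The walk then stays in $U$ for $n$ steps with probability at least
$(1-\lambda(U))^n$. Hence $\E e^{-\nu D_n}\ge e^{-\nu|U|}(1-\lambda(U))^n$.
In the following infimum only sets with $\lambda(U)=O(t^{-2/(d+2)})$ matter, so
Theorem \ref{DV} gives the lower bound in
\begin{equation}\label{var}
\inf_U\{\nu|U|+t\lambda(U)\}=(k(\nu)+o(1))\,t^{d/(d+2)} .
\end{equation}
The upper bound is attained by the lattice points of a Euclidean ball. Indeed,
such sets satisfy $\lambda(U)\le(1+o(1))\lambda_d|U|^{-2/d}$, and
$k(\nu)=\min_{V>0}\{\nu V+\lambda_dV^{-2/d}\}$.

In the immobile model, let $\cO$ be the set of sites that hold a $B$-particle
forever. We first need a rough bound, which is proved in the Appendix.

\begin{lem}\label{rough}
There is $\nu_0>0$ such that $\Pp(U\cap\cO=\emptyset)\le e^{-\nu_0|U|}$ for every
finite set $U$.
\end{lem}

The tilting and covariance argument behind this lemma follows the method of
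\cite{BP} as we remember it, and we claim no novelty for it. Since $\Pi(t)$ is at
most the probability that $X$ avoids $\cO$ up to time $t$, Lemmas \ref{tag} and
\ref{rough} show that
\begin{equation}\label{zero}
a(t)\to0 .
\end{equation}
The next theorem replaces $\nu_0$ by the sharp constant, at the cost of a
boundary term. It is the main estimate of the paper, and it is proved in
Section \ref{S5}.

\begin{theo}\label{void}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for every finite set $U$,
\[
\Pp(U\cap\cO=\emptyset)\le\exp\big(-(\nu-\epsilon)|U|+C_\epsilon\per(U)\big).
\]
\end{theo}

\subsection{The mobile model}

Fix a path $\gamma$ with finitely many jumps, and let $Y$ be a simple random walk
with jump rate one. The relevant functional is now the expected range of
$\gamma-Y$:
\[
W[u,t]=\E\,\big|\{\gamma_s-Y_s:\ u\le s\le t\}\big| .
\]
It depends only on the increments of $\gamma$ during $[u,t]$, and it is
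subadditive in the time interval.

For $s\le t$, let $h^{u,t}_s(x)$ be the probability that a walk started from $x$
at time $s$ meets $\gamma$ during $[\max(s,u),t]$. For $s<u$, the function
$h_s^{u,t}$ is obtained from $h_u^{u,t}$ by running the heat flow for a time
$u-s$. Consequently
\begin{equation}\label{hmass}
\|h^{u,t}_s\|_1=W[u,t]\quad(s\le u),\qquad
\|h^{u,t}_s\|_\infty\le C(u-s)^{-d/2}\,W[u,t]\quad(s<u).
\end{equation}

\begin{theo}[{Drewitz, G\"artner, Ram\'irez and Sun \cite[Theorem 1.1]{DGRS}}]
\label{DGRS}
Let $d\ge2$ and $\delta>0$, and let $\gamma$ be a simple random walk with jump
rate one. The limit
\[
\varkappa_d(\delta)=-\lim_{t\to\infty}v(t)^{-1}\log\E e^{-\delta W[0,t]}
\]
exists in $(0,\infty)$, and $\varkappa_2(\delta)=\pi\delta$.
\end{theo}

The counterpart of Theorem \ref{void}, also proved in Section \ref{S5}, reads as
follows.

\begin{theo}\label{sausage}
Consider the mobile model with $d\ge2$.
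\begin{enumerate}
\item For every $\gamma$ and all $0\le u\le t$,
\[
\Pi_\gamma(t)\le\exp\big(-(1-e^{-\nu})W[u,t]\big).
\]
\item Let $u=t/\sqrt{\log t}$ and fix $K$. Uniformly over all $\gamma$ with
$W[u,t]\le Kv(t)$,
\[
\Pi_\gamma(t)\le\exp\big(-\delta\,W[u,t]+o(v(t))\big).
\]
\end{enumerate}
\end{theo}

The first part, together with Lemma \ref{tag} and Theorem \ref{DGRS}, gives
(\ref{zero}) in the mobile model. We also use a concentration inequality at a
fixed time, whose proof is in the Appendix.

\begin{lem}\label{conc}
Consider the mobile model and fix $T\ge0$. There are $c_T,C_T>0$ with the
following property. Let $\alpha\ge0$ be summable with $\|\alpha\|_\infty\le c_T$,
and let
\[
G(\xi)=\sum_x\big(\alpha_1(x)\,\xi(x)^++\alpha_2(x)\,\xi(x)^-\big),
\qquad |\alpha_1|,|\alpha_2|\le\alpha .
\]
Then
\[
\log\E e^{G(\xi_T)}\le\E G(\xi_T)+C_T\|\alpha\|_\infty\|\alpha\|_1 .
\]
\end{lem}

\section{Applications to the decay of the density}

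\subsection{Proof of Theorem \ref{T1}}

Put $R=t^{1/(d+2)}$ and $k=k(\nu)$, and fix a small $\epsilon>0$.

\begin{proof}[Upper bound]
Let $Q_t=[-3t,3t]^d\cap\Z^d$. The walk $X$ leaves $Q_t$ before time $t$ with
probability at most $e^{-ct}$. Put $\lambda=\lambda(Q_t\setminus\cO)$, with
$\lambda=1$ if this set is empty. The restriction of $P$ to $Q_t\setminus\cO$ has
norm $1-\lambda$. For both kinds of clocks,
$\E[(1-\lambda)^{N_t}\mid\cO]\le e^{1-t\lambda}$. Hence
\begin{equation}\label{up1}
\Pi(t)\le e^{-ct}+e\,|Q_t|^{1/2}\,\E e^{-t\lambda}.
\end{equation}
The event $\{\lambda>kR^{-2}\}$ contributes at most $e^{-kR^d}$ to the last
expectation.

Suppose that $\lambda\le kR^{-2}$. We find a subset of $Q_t\setminus\cO$ with
small perimeter and almost the same eigenvalue, by Cheeger's level set argument.
Let $\phi\ge0$ be a minimizer for $\lambda$, and let $U_s=\{\phi^2>s\}$. By the
Cauchy--Schwarz inequality,
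\[
\int_0^\infty\per(U_s)\,ds=\sum_{\{x,y\}}|\phi(x)^2-\phi(y)^2|\le3d\sqrt\lambda .
\]
Choose $s_0$ such that
\[
\int_0^{s_0}|U_s|\,ds=\|\min(\phi,\sqrt{s_0})\|_2^2=\epsilon^2 .
\]
Then $U=U_s$ satisfies $\per(U)\le3d\sqrt\lambda\,\epsilon^{-2}|U|$ for some
$s\le s_0$. The function $(\phi-\sqrt{s_0})^+$ is supported in $U$, has norm at
least $1-\epsilon$, and has energy at most $\lambda$. So $U\subset Q_t$ avoids
$\cO$ and satisfies
\begin{equation}\label{nice}
\per(U)\le3d\sqrt k\,\epsilon^{-2}R^{-1}|U|,
\end{equation}
as well as $(1-\epsilon)^2\lambda(U)\le\lambda$.

Let $M$ be the number of edges that meet $Q_t$. A finite set is determined by the
edges that leave it. Therefore $\sum_U(2M)^{-\per(U)}\le1$, where the sum is over
nonempty $U\subset Q_t$. Since $\log M=O(\log t)$, for large $t$ Theorem
\ref{void} and (\ref{nice}) give
\[
\Pp(U\cap\cO=\emptyset)\le e^{-(\nu-2\epsilon)|U|}\,(2M)^{-\per(U)} .
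\]
Summing over the sets that satisfy (\ref{nice}), we obtain
\[
\E e^{-t\lambda}\le e^{-kR^d}
+\exp\Big(-\inf_U\big\{(\nu-2\epsilon)|U|+(1-\epsilon)^2t\lambda(U)\big\}\Big).
\]
Combine this with (\ref{var}) and (\ref{up1}), and let $\epsilon\to0$. This gives
$\limsup R^{-d}\log\Pi(t)\le-k$. Lemma \ref{tag}, with $q\to1$, gives the same
bound for $a(t)$.
\end{proof}

\begin{proof}[Lower bound]
For $0\le\theta<\theta_*$, tilt the law of $\eta$ by the density
$e^{\theta\eta-\Lambda(\theta)}$. The tilted law satisfies (\ref{hyp}) and has
mean $\Lambda'(\theta)$. Choose $\theta$ with $|\Lambda'(\theta)|<\epsilon$. By
(\ref{cons}) and (\ref{zero}), there is an even integer $s$ such that the tilted
system has $b(s)<2\epsilon$. Next choose $r$ so large that
$\E\,\xi_s(x)^-<3\epsilon$ whenever the law of $\eta$ is tilted within distance
$r$ of $x$, whether or not it is tilted elsewhere.

Let $U$ be a discrete ball that attains (\ref{var}), translated so that its
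principal eigenfunction is largest at $0$. Let $U^r$ be its $r$-neighborhood, so
that $|U^r|\sim|U|$. Let $\mathbf Q$ be the law in which $\eta$ is tilted on
$U^r$. Put $I=\{0,e_1\}$. Let $\mathcal S$ be the set of sites of $U$ that hold a
$B$ at time $s$, in the system where $\eta$ has been replaced by $0$ on $I$.

By Lemma \ref{couple}, the $\mathbf Q$-expectation of $|\mathcal S|$ is at most
$3\epsilon|U|+O(1)$. Hence $\mathbf Q(|\mathcal S|\le12\epsilon|U|)\ge2/3$ for
large $t$. Moreover, $\sum_{x\in U^r}\eta(x)\le0$ with $\mathbf Q$-probability
tending to one. On this event,
\[
\frac{d\Pp}{d\mathbf Q}\ge e^{\Lambda(\theta)|U^r|}\ge e^{-\nu|U^r|}.
\]
The number of subsets of $U$ of size at most $12\epsilon|U|$ is at most
$e^{\epsilon'|U|}$, where $\epsilon'\to0$ as $\epsilon\to0$. So one such subset
$S$ satisfies
\[
\Pp(\mathcal S=S)\ge\tfrac12\,e^{-\nu|U^r|-\epsilon'|U|}.
\]

Let $H$ be the event that $U$ contains no $B$ at time $s$ when $\eta$ is replaced
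by $0$ on $S\cup I$. On $\{\mathcal S=S\}$ we have $\eta<0$ on $S$, so Lemma
\ref{couple} gives $\{\mathcal S=S\}\subset H$. The event $H$ is independent of
the initial values and trajectories attached to $S\cup I$. We now impose three
conditions:
\begin{itemize}
\item $H$ occurs;
\item $\eta>0$ on $S\cup I$;
\item the first $A$-particle at $0$ stays in $I$ up to time $s$, is at $0$ at
time $s$, and stays in $U$ during $[s,t]$.
\end{itemize}
By Lemma \ref{couple}, this particle then meets no $B$ up to time $t$. By
Jensen's inequality, the last condition has probability at least
$c_s(1-\lambda(U))^{t+1}$, with $c_s>0$. Hence
\[
a(t)\ge\tfrac12c_s\,\Pp(\eta>0)^{12\epsilon|U|+2}\,
e^{-\nu|U^r|-\epsilon'|U|}\,(1-\lambda(U))^{t+1}.
\]
Since $|U|=O(R^d)$, letting $t\to\infty$ and then $\epsilon\to0$ gives
$\liminf R^{-d}\log a(t)\ge-k$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Write $v=v(t)$, $\varkappa=\varkappa_d(\delta)$ and $u=t/\sqrt{\log t}$. Then
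\[
v(t-u)\sim v,\qquad v(u)=o(v),\qquad u^{-d/2}v\to0 .
\]
Fix $K$ such that $K\min(\delta,1-e^{-\nu})>\varkappa$. When $\gamma$ is a random
walk, $W[u,t]$ has the law of $W[0,t-u]$. So Theorem \ref{DGRS} gives
\begin{equation}\label{trap}
\E\big[e^{-\delta W[u,t]};\ W[u,t]\le Kv\big]=e^{-(\varkappa+o(1))v}.
\end{equation}

\begin{proof}[Upper bound]
Apply the first part of Theorem \ref{sausage} when $W[u,t]>Kv$, and the second
part otherwise. By (\ref{trap}), $\Pi(t)\le e^{-(\varkappa+o(1))v}$. We conclude
with Lemma \ref{tag}.
\end{proof}

\begin{proof}[Lower bound]
Fix $\epsilon\in(0,1/2)$. By (\ref{cons}) and (\ref{zero}), there is $T$ with
$b(T)\le\delta+\epsilon$. Tag the first $A$-particle at the origin. We shall
require that it make no jump up to time $T$. Condition on its later increments,
which define a path $\gamma$ on $[T,t]$ with $\gamma_T=0$.

The mean of $W[T,u]$ is the expected range of a walk with jump rate two. This is
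$O(v(u))=o(v)$ by \cite{DE}. We keep only the paths $\gamma$ with
\begin{equation}\label{keep}
W[T,u]\le2\,\E W[T,u],\qquad W[u,t]\le Kv .
\end{equation}
The first condition has probability at least $1/2$ and is independent of
$W[u,t]$. For these paths $W[T,t]\le W[u,t]+o(v)$.

Let $h=h^{T,t}_T$ and $S=\{h>\epsilon\}$. The set $S$ contains $0$. We have
$h\le h_T^{T,u}+h_T^{u,t}$, and the last term tends to zero uniformly by
(\ref{hmass}). Hence, for large $t$,
\[
|S|\le2W[T,u]/\epsilon=o(v).
\]

Let $E_1$ be the event that $\eta>0$ on $S$, that the tagged particle does not
jump up to time $T$, and that the trajectory of no $B$-particle visits $S$ up to
time $T$. For $x\notin S$, let $q_x$ be the probability that a walk from $x$
visits $S$ by time $T$. Then $q_x\le1-e^{-T}$ and $\sum_xq_x\le(1+T)|S|$. By
independence and Jensen's inequality,
\[
\Pp(E_1)\ge e^{-T}\,\Pp(\eta>0)^{|S|}\prod_{x\notin S}(1-q_x)^{\E\eta^-}
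\ge e^{-o(v)} .
\]

Let $E_2$ be the event that
\[
\sum_xh(x)\,\xi_T(x)^-\le b(T)W[T,t]+\epsilon v .
\]
Apply Lemma \ref{conc} to $G(\xi)=\beta\sum_xh(x)\xi(x)^-$, with $\beta>0$ small
and fixed. We obtain
\[
\Pp(E_2^c)\le\exp\big(-\beta\epsilon v+C_T\beta^2W[T,t]\big)\le e^{-cv}.
\]
Therefore $\Pp(E_1\cap E_2)\ge e^{-o(v)}$.

On $E_1\cap E_2$, the tagged particle is alive at time $T$, and every $B$ sits at
a site where $h\le\epsilon$. Given the past, the probability that the
trajectories of all these $B$'s avoid $\gamma$ during $[T,t]$ is
\[
\prod_x(1-h(x))^{\xi_T(x)^-}
\ge\exp\Big(-(1+\epsilon)\sum_xh(x)\xi_T(x)^-\Big)
\ge e^{-\delta W[u,t]-C\epsilon v-o(v)} .
\]
Here $C$ depends only on $K$ and $\delta$. If they all avoid $\gamma$, the tagged
particle survives. Integrating over the paths (\ref{keep}) and using
(\ref{trap}), we get $a(t)\ge e^{-(\varkappa+C\epsilon+o(1))v}$. It remains to let
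$\epsilon\to0$.
\end{proof}

\section{Large deviations for the $B$-particles}\label{S5}

\subsection{Proof of Theorem \ref{void}}

If no $A$ could enter $U$ from outside, clearing $U$ of $B$'s would require
$\sum_{x\in U}\eta(x)\ge0$. This has probability at most $e^{-\nu|U|}$. To control
the influx, we use the fact that no $A$ ever jumps from a site of $\cO$. We find a
small part of $\cO$ which screens $U$, and build from it an exponential
supermartingale. The screen is described by so little information that a union
bound over all screens is affordable. This use of a short record is in the spirit
of Kleitman and Winston \cite{KW}, and of Sznitman's enlargement of obstacles
\cite{Sz}.

Fix $\epsilon>0$ and a finite nonempty set $U$, and put $S=\per(U)\ge1$. For a
finite set $\Omega\supset U$, let $\chi_\Omega(x)$ be the probability that the
walk from $x$ reaches $U$ before leaving $\Omega$. This function increases with
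$\Omega$. It minimizes $\cE$ among functions equal to $1$ on $U$ and to $0$ off
$\Omega$.

We have $\Delta\chi_\Omega\le0$ on $U$ and $\Delta\chi_\Omega=0$ on
$\Omega\setminus U$. Off $\Omega$, $\Delta\chi_\Omega$ equals
$w_\Omega:=P\chi_\Omega\ge0$, which is supported on the outer vertex boundary
$\partial\Omega$. Since $\Delta\chi_\Omega$ has total sum zero,
\begin{equation}\label{flux}
\sum_{x\in\partial\Omega}w_\Omega(x)=\cE(\chi_\Omega)\le\cE(\one_U)\le S .
\end{equation}
For $x\in\partial\Omega$, the test function $\chi_\Omega+w_\Omega(x)\one_x$ shows
that
\begin{equation}\label{drop}
\cE(\chi_{\Omega\cup\{x\}})\le\cE(\chi_\Omega)-w_\Omega(x)^2 .
\end{equation}

Partition $\Z^d$ into cubes of side $\ell$, where $\ell$ is so large that
\begin{equation}\label{ell}
2d\,\nu\log(\ell^d+1)\le\epsilon\,\nu_0\,\ell^d .
\end{equation}
Put $n_*=\lceil\nu|U|/(\nu_0\ell^d)\rceil$. Let $\tau\in(0,1)$ be a threshold
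which will be chosen in Lemma \ref{each}, independently of $U$. Below, $C$ denotes
constants that may depend on $\ell$ and $\tau$ but not on $U$.

On the event $\{U\cap\cO=\emptyset\}$ we run the following exploration. Start
with $\Omega=U$ and $\cN=\emptyset$. As long as one of the two operations below is
available, perform the first available one in some fixed order.
\begin{itemize}
\item \emph{Inspect} a cube $Q$ that meets $\partial\Omega$ and has not yet been
inspected. If $Q\cap\cO=\emptyset$, call $Q$ \emph{clear} and add it to $\Omega$.
Otherwise add the lexicographically first site $y_Q$ of $Q\cap\cO$ to $\cN$.
\item \emph{Test} a site $x\in\partial\Omega$ that has not yet been tested and has
$w_\Omega(x)>\tau$. If $x\in\cO$, add it to $\cN$. Otherwise add it to $\Omega$.
\end{itemize}
We abort the exploration as soon as $n_*$ clear cubes have been found. At all
stages $\Omega\cap\cO=\emptyset$ and $\cN\subset\cO$. The \emph{record} is the
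sequence of outcomes of the operations. It determines the final sets $\Omega$ and
$\cN$, the clear cubes, and the sites $y_Q$.

\begin{lem}\label{count}
The exploration ends, and there are at most $e^{\epsilon|U|+CS}$ possible records.
\end{lem}

\begin{proof}
The energy $\cE(\chi_\Omega)$ never increases. By (\ref{flux}) and (\ref{drop}),
at most $S/\tau^2$ tests add a site to $\Omega$. A tested site that is added to
$\cN$ stays in $\partial\Omega$ and keeps $w_\Omega>\tau$. By (\ref{flux}), there
are at most $S/\tau$ such sites. So there are at most $2S/\tau^2$ tests.

An inspected cube contains a site of $\partial U$, or contains a neighbor of a
tested site, or shares a face with a clear cube. So there are at most
$S+2d(2S/\tau^2+n_*)$ inspections.

The exploration is thus a decision tree of depth at most $CS+2dn_*$, with at most
$\ell^d+1$ outcomes at each node. By (\ref{ell}), it has at most
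$e^{\epsilon|U|+CS}$ leaves.
\end{proof}

\begin{lem}\label{each}
If $\tau$ is small enough, each record occurs with probability at most
$e^{-\nu|U|+CS}$.
\end{lem}

\begin{proof}
For an aborted record, $\cO$ avoids a specified set of $n_*\ell^d$ sites. By Lemma
\ref{rough}, this has probability at most $e^{-\nu|U|}$.

Fix a record that is not aborted, so that $\Omega$ and $\cN$ are now deterministic.
Write $\chi=\chi_\Omega$ and $w=w_\Omega$. No operation is available at the end.
Hence every cube $Q$ that meets $\partial\Omega$ has a site $y_Q\in\cN$, and
$w\le\tau$ on $\partial\Omega\setminus\cN$. For such a cube, let $w_Q$ be the
maximum of $w$ on $Q\cap\partial\Omega\setminus\cN$, with $w_Q=0$ if this set is
empty. Then $w_Q\le\tau$, and $\sum_Qw_Q\le S$ by (\ref{flux}).

We correct $\chi$ so that it becomes superharmonic off $\cN$. For $y\in\Z^d$, set
\[
\Psi_y(x)=\big((4d)^{d\ell-|x-y|_1}-1\big)^+ .
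\]
Every $x\ne y$ has a neighbor closer to $y$. Therefore $\Delta\Psi_y(x)\ge1$ when
$0<|x-y|_1\le d\ell$. When $|x-y|_1>d\ell$ we have $\Psi_y(x)=0$, and so
$\Delta\Psi_y(x)\ge0$. Put $\psi=\sum_Qw_Q\Psi_{y_Q}$. Then
\[
\Delta(\chi-\psi)\le0\ \text{ off }\cN,\qquad
\|\psi\|_\infty\le C_\ell\,\tau,\qquad \|\psi\|_1\le C_\ell\,S,
\]
where $C_\ell$ depends only on $\ell$ and $d$. Let $z=e^{\theta_*}$, and choose
$\tau$ so that $(z-1)C_\ell\tau\le1/2$. Define
\[
f=1+(z-1)(\chi-\psi),\qquad M_s=\prod_xf(x)^{\xi_s(x)} .
\]
The function $f$ takes values in $[1/2,z]$ and equals $1$ off a finite set. It
satisfies $f\le1$ off $\Omega$, and $Pf\le f$ off $\cN$.

Let $\sigma$ be the first time at which some site of $\cN$ holds no $B$. Up to
time $\sigma$, no $A$ jumps from a site of $\cN$. A jump of an $A$ from $x$
multiplies $M$ by $f(y)/f(x)$, where $y$ is a uniform neighbor of $x$, independent
of the past and of the clocks. This factor has mean at most one when
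$x\notin\cN$. So $M_{s\wedge\sigma}$ is a nonnegative supermartingale.

On the event that our record occurs, $\sigma=\infty$, and $\Omega$ contains no $B$
from some time on. By (\ref{zero}), the probability that the finite set
$\{f\ne1\}$ contains an $A$ at time $s$ tends to zero. If this set contains no $A$
and $\Omega$ contains no $B$, then $M_s\ge1$. The probability of the record is
therefore at most
\[
\liminf_{s\to\infty}\Pp(M_{s\wedge\sigma}\ge1)\le\E M_0
=\exp\sum_x\Lambda(\log f(x)).
\]
The function $y\mapsto\Lambda(\log y)$ is Lipschitz on $[1/2,z]$, is nonpositive
on $[1,z]$, and equals $-\nu$ at $z$. Since $0\le\chi\le1$ and $\chi=1$ on $U$,
\[
\sum_x\Lambda(\log f(x))
\le\sum_x\Lambda\big(\log(1+(z-1)\chi(x))\big)+C\|\psi\|_1
\le-\nu|U|+CS . \qedhere
\]
\end{proof}

Theorem \ref{void} follows from Lemmas \ref{count} and \ref{each} by summing over
the records.

\subsection{Proof of Theorem \ref{sausage}}

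Fix $\gamma$ and $u\le t$, and write $h_s=h_s^{u,t}$ and $W=W[u,t]$. For $z>1$,
give the two species the weights
\[
f_s=1+(z-1)h_s,\qquad g_s=1-(1-z^{-1})h_s .
\]
They satisfy
\begin{equation}\label{fg}
f_sg_s=1+z^{-1}(z-1)^2h_s(1-h_s)\ge1 .
\end{equation}

\begin{lem}\label{super}
Let $M_s=\prod_xf_s(x)^{\xi_s(x)^+}g_s(x)^{\xi_s(x)^-}$. For every $T\in[0,u]$, we
have $\Pi_\gamma(t)\le\E M_T$.
\end{lem}

\begin{proof}
Let $\sigma$ be the first time $s\ge u$ with $\xi_s(\gamma_s)<0$. Between the
jumps of $\gamma$, we have $(\partial_s+\Delta)h_s(x)=0$ except when $s\ge u$ and
$x=\gamma_s$. At those points $h_s(x)=1$ and $(\partial_s+\Delta)h_s(x)\le0$. So
$(\partial_s+\Delta)f_s\le0$ everywhere, and $(\partial_s+\Delta)g_s=0$ at every
site that holds a $B$ before time $\sigma$.

A jump of an $A$ from $x$ to $y$ multiplies $M$ by $f_s(y)/f_s(x)$ if there is no
annihilation. By (\ref{fg}), the factor is at most this if there is one. The same
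holds for a jump of a $B$, with $g_s$ in place of $f_s$.

When $\gamma$ jumps after time $u$, the function $h_s$ can be discontinuous only
at the site just left, where it decreases. Up to time $\sigma$ this site holds no
$B$, so $M$ does not increase.

Thus $M_{s\wedge\sigma}$ is a supermartingale. If $\sigma>t$, then $M_t\ge1$,
because $h_t=\one_{\gamma_t}$ and there is no $B$ at $\gamma_t$. Hence
$\Pi_\gamma(t)\le\Pp(\sigma>t)\le\E M_T$.
\end{proof}

For the first part of the theorem, take $T=0$ and $z=e^{\theta_*}$. The function
\[
y\mapsto\E\big[(1+(z-1)y)^{\eta^+}(1-(1-z^{-1})y)^{\eta^-}\big]
\]
is convex on $[0,1]$, since at most one of the two exponents is nonzero. It equals
$1$ at $y=0$ and $e^{-\nu}$ at $y=1$. So it is at most $1-(1-e^{-\nu})y$. By
independence and (\ref{hmass}), $\E M_0\le\exp(-(1-e^{-\nu})W)$. This proves the
first part, and with it (\ref{zero}).

For the second part, fix $\epsilon\in(0,1)$ and take $z=1/\epsilon$. Choose $T$
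with $za(T)\le\epsilon\delta$. We have $M_T\le e^{G(\xi_T)}$, where
\[
G(\xi)=\sum_xh_T(x)\big((z-1)\,\xi(x)^+-(1-z^{-1})\,\xi(x)^-\big).
\]
By (\ref{cons}) and (\ref{hmass}),
\[
\E G(\xi_T)\le\big(za(T)-(1-\epsilon)\delta\big)W\le-(1-2\epsilon)\delta W .
\]
If $W\le Kv(t)$, then (\ref{hmass}) gives
$\|h_T\|_\infty\le CKu^{-d/2}v(t)\to0$. This is where $d\ge2$ is needed. Lemma
\ref{conc}, with $\alpha=zh_T$, now yields
\[
\log\Pi_\gamma(t)\le-\delta W+2\epsilon\delta Kv(t)+o(v(t)),
\]
uniformly in $\gamma$. Since $\epsilon$ is arbitrary, the proof is complete.\qed

\section{Appendix}

\subsection{Proof of Lemma \ref{rough}}

Work on a torus containing $U$, and fix a time $t$. Let $Z$ be the number of
$B$-particles in $U$ at time $t$, and let $F=\one_{\{Z=0\}}$. Tilt the law of
$\eta$ at every site by a parameter $\theta\in[0,\theta_*)$. Until further notice,
all expectations refer to the tilted law. We claim that
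\begin{equation}\label{diff}
\Pp(\eta\le0)\;\E F\;\E Z\le\sum_x\Cov(F,\eta(x))=\frac{d}{d\theta}\E F .
\end{equation}

Let $\omega_x$ consist of $\eta(x)$ and the trajectories of the $A$-particles
starting at $x$. These variables are independent. By Lemma \ref{couple}, adding
one $A$ or removing one $B$ decreases $Z$ by $0$ or $1$, and does not decrease
$F$. Since $FZ=0$, we have $\E F\,\E Z=-\Cov(F,Z)$.

Order the sites, and expand this covariance along the Doob martingales of $F$ and
$Z$. To bound the term of a site $x$, fix the earlier variables and average over
the later ones. This gives two functions $F(\omega)$ and $Z(\omega)$ of
$\omega=\omega_x$. Let $\omega,\omega'$ be independent copies of $\omega_x$, with
initial values $m,m'$. Put $j=\min(m,m',0)$. We also write $j$ for the state with
initial value $j$, which carries no trajectories. Then
\[
I:=F(\omega)-F(j)\ge0,\qquad J:=Z(j)-Z(\omega)\in[0,m-j].
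\]
Define $I',J'$ in the same way from $\omega'$. The contribution of $x$ to
$-\Cov(F,Z)$ is
\[
\tfrac12\E\big[(I-I')(J-J')\big]\le\E[IJ]
\le\E\big[(m-j)(\bar F(m)-\bar F(j))\big].
\]
Here $\bar F(m)$ is the mean of $F$ when $\eta(x)$ is set equal to $m$, and it is
nondecreasing in $m$.

Split the last expectation according to whether $m'\le0$ or $m'>0$. The two parts
are
\begin{align*}
\Sigma_1&=\E\big[(m-m')^+(\bar F(m)-\bar F(m'));\ m'\le0\big],\\
\Sigma_2&=\Pp(\eta>0)\;\E\big[m^+(\bar F(m^+)-\bar F(0))\big].
\end{align*}
By monotonicity,
$\Sigma_1\ge\Pp(\eta\le0)\,\E[m^+(\bar F(m^+)-\bar F(0))]$. Hence
$\Sigma_1+\Sigma_2\le\Sigma_1/\Pp(\eta\le0)$. Finally,
\[
\Sigma_1\le\E\big[(m-m')^+(\bar F(m)-\bar F(m'))\big]=\Cov(F,\eta(x)).
\]
Summing over $x$ proves (\ref{diff}).

By (\ref{cons}), $\E Z\ge|\Lambda'(\theta)|\,|U|$. Integrate (\ref{diff}) over
$\theta$, and use $\E F\le1$ at the upper end. For the original law we obtain
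\[
\Pp(Z=0)\le e^{-\nu_0|U|},\qquad
\nu_0=\int_0^{\theta_*}\Pp_\theta(\eta\le0)\,|\Lambda'(\theta)|\,d\theta>0,
\]
where $\Pp_\theta$ denotes the tilted law. Let the torus grow, and then let
$t\to\infty$. The events $\{Z=0\}$ increase to $\{U\cap\cO=\emptyset\}$.\qed

\subsection{Proof of Lemma \ref{conc}}

We again work on a torus, and pass to the limit by Fatou's lemma. Replacing
$\alpha$ by $\sum_{n\ge0}2^{-n}P^n\alpha$ at most doubles both norms, so we may
assume that $P\alpha\le2\alpha$. Put $\beta=\|\alpha\|_\infty$, and assume that
$24(1+T)\beta\le1$. For $s\le T$, set
\[
\alpha_s=e^{(T-s)\Delta}\alpha,\qquad
V_s(\xi)=\E[G(\xi_T)\mid\xi_s=\xi].
\]
Then $P\alpha_s\le2\alpha_s$ and $\alpha_s\le\beta$. By Lemma \ref{couple},
\[
|V_s(\xi+\one_x)-V_s(\xi)|\le\alpha_s(x).
\]
Define
\[
w_s=24\beta(T-s)\alpha_s\le\alpha_s,\qquad
J_s(\xi)=V_s(\xi)+\sum_x|\xi(x)|\,w_s(x).
\]

The process $V_s(\xi_s)$ is a martingale. A jump from $x$ to $y$ changes the
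second term of $J_s$ by at most $w_s(y)-w_s(x)$, because an annihilation can only
decrease it. So the drift of $J_s(\xi_s)$ is at most
\[
\sum_x|\xi_s(x)|\,(\partial_s+\Delta)w_s(x)=-24\beta\sum_x|\xi_s(x)|\,\alpha_s(x).
\]
The change $\zeta$ of $J_s$ in such a jump satisfies
$|\zeta|\le2(\alpha_s(x)+\alpha_s(y))\le4\beta\le1$. Hence
\[
e^\zeta-1-\zeta\le\zeta^2\le8\beta(\alpha_s(x)+\alpha_s(y)).
\]
The average of the right side over the neighbors $y$ of $x$ is at most
$24\beta\alpha_s(x)$. It follows that $\exp J_s(\xi_s)$ is a supermartingale, and
\[
\E e^{G(\xi_T)}\le\E e^{J_0(\xi_0)} .
\]

The variable $J_0(\xi_0)$ is a function of the independent variables $\eta(x)$,
with Lipschitz constant $2\alpha_0(x)$ in $\eta(x)$. Its Doob martingale has
increments bounded by $2\alpha_0(x)(|\eta(x)|+\E|\eta|)$. By (\ref{hyp}), the
exponential of such an increment has conditional mean at most
$\exp(C\alpha_0(x)^2)$. Therefore
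\[
\log\E e^{J_0(\xi_0)}\le\E J_0(\xi_0)+C\beta\|\alpha\|_1
=\E G(\xi_T)+(24\,T\,\E|\eta|+C)\,\beta\|\alpha\|_1 .
\]
This is the required bound.\qed

\end{document}
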